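\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Short Proof of the Sign-Preserving Property]{A Short Proof of the Sign-Preserving Property for Factorized Fourth-Order Operators in One Dimension and Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauren\c{c}ot and Walker proved that a product of two second-order elliptic operators with non-positive zeroth-order coefficients is strongly sign-preserving on an interval under clamped boundary conditions. A short proof is given which examines a single point and uses nothing beyond calculus and a Gronwall estimate. It allows for inequalities in the boundary conditions and also covers radially symmetric solutions in a ball or an annulus.
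\end{abstract}

\maketitle

\section{Introduction}

Does a clamped beam or plate move downwards everywhere when it is pushed downwards? For a membrane, the maximum principle answers the corresponding question at once. For a fourth-order equation with the clamped conditions $u=\partial_n u=0$, the answer depends on both the operator and the domain, see \cite{GGS10}. It is affirmative for $\Delta^2$ in a ball \cite{Bo05} and for $Bu''''-Tu''$ with $B,T>0$ in an interval \cite{Ow97}, in both cases by a formula for the Green function. Another approach, taken by Schr\"oder \cite{Sc65,Sc68} and Grunau \cite{Gr02}, is to pass to a second-order system for $u$ and an auxiliary function $\gamma$. The obstacle is then that all boundary conditions concern $u$ and none concerns $\gamma$. Lauren\c{c}ot and Walker \cite{LW15} overcame it for a general product of two second-order operators. The purpose of this note is to give a short proof of their theorem, in the following slightly stronger form.

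\begin{theorem}\label{thm1}
Let $I:=(-1,1)$ and $\LL_i w:=a_i w''+b_i w'+c_i w$, $i=1,2$, with bounded coefficients such that
\begin{equation}\label{h1}
a_i\ge\eta \quad\text{and}\quad c_i\le 0 \quad\text{in } I\ ,\qquad i=1,2\ ,
\end{equation}
for a constant $\eta>0$. If $u\in C^2(I)\cap C^1([-1,1])$ and $\gamma\in C^2(I)$ satisfy
\begin{gather}
\LL_1u=\gamma \quad\text{and}\quad \LL_2\gamma\le 0\quad\text{in } I\ ,\label{h2}\\
u(\pm1)\le 0\ ,\qquad u'(-1)\le 0\le u'(1)\ ,\label{h3}
\end{gather}
then either $u\equiv0$ or $u<0$ in $I$.
\end{theorem}

One obtains \cite[Theorem~1.1]{LW15} by requiring in addition that equality holds throughout \eqref{h3}, that $u\in C^4(I)\cap C^2([-1,1])$, and that $\gamma\in C([-1,1])$. As there, the coefficients need not be continuous and may depend on $u$.

The proof in \cite{LW15} first determines the sign of $\gamma$ on the whole interval. It locates two points where this sign changes and then studies $u$ on each of the three resulting subintervals. Altogether it calls more than ten times on the weak maximum principle, the strong maximum principle, or Hopf's lemma. For smooth coefficients one can instead observe that $\LL_2\LL_1$ is disconjugate and use the sign of the Green function of such operators \cite[Chapter~3]{Co71}. That route rests on P\'olya's factorization and on counting zeros with multiplicities, and it does not apply as it stands to coefficients which are merely bounded.

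The proof in Section~\ref{sec2} needs none of these tools and no global information on $\gamma$. At a non-negative interior maximum point $z$ of $u$ one has $\gamma(z)\le0$. The sign of $\gamma'(z)$ selects a side of $z$ on which $\gamma$ stays non-positive, and the boundary conditions force $u$ to vanish on that side. But then $\gamma'(z)=0$, so that the other side is selected as well.

\begin{remark}
The ingredients have a history. Lemma~\ref{lem} below is a classical comparison principle for initial value problems, see \cite{Ka32} and \cite[Chapter~1]{PW67}, and we prove it in full. Comparison of this kind is applied to radial biharmonic equations in \cite{MR03}. Maximum principles which exclude interior extrema for fourth-order ordinary differential inequalities go back to \cite{CDL73,Ku75,Du81}. Recently, Leylekian \cite[Appendix]{Le26} started from an interior extremum, with inequalities on the boundary, to compare radial functions for the $p$-bilaplacian. His argument goes on to locate the outermost zero of a Laplacian and treats several cases by the strong maximum principle and Hopf's lemma. The simplification offered here lies in letting $\gamma'(z)$ choose the side, after which the comparison lemma does all the work.
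\end{remark}

The same idea gives the radial result \cite[Theorem~1.4]{LW15}, again under weaker assumptions. We write $\BB_1$ for the open unit ball of $\RR^d$, $d\ge1$, and $\partial_n$ for the outward normal derivative.

\begin{theorem}\label{thm2}
For $i=1,2$, let
\begin{equation}\label{r0}
\LL_iw:=\sum_{j,k=1}^d a_i^{jk}\,\partial_j\partial_kw+\sum_{j=1}^d b_i^j\,\partial_jw+c_iw
\end{equation}
have bounded coefficients in $\BB_1$. Assume that $c_i\le0$ and that the matrices $(a_i^{jk})$ are symmetric with eigenvalues bounded below by a constant $\eta>0$. If $u\in C^2(\BB_1)\cap C^1(\bar\BB_1)$ and $\gamma\in C^2(\BB_1)$ are radially symmetric and satisfy
\begin{equation}\label{r1}
\LL_1u=\gamma\ \text{ and }\ \LL_2\gamma\le0\ \text{ in }\BB_1\ ,\qquad u\le0\le\partial_nu\ \text{ on }\partial\BB_1\ ,
\end{equation}
then either $u\equiv0$ or $u<0$ in $\BB_1$.
\end{theorem}

Theorem~\ref{thm2} is proved in Section~\ref{sec3}. In both settings we also recover the sign of the second derivative of $u$ on the boundary, which is used in \cite{LW15} to construct positive eigenfunctions. Section~\ref{sec4} deals with the annulus.

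\section{The Sign of Solutions in One Space Dimension}\label{sec2}

The only tool is the following lemma.

\begin{lemma}\label{lem}
Let $K\ge0$ and $x_1<x_2$, and let $v\in C^2((x_1,x_2))\cap C^1([x_1,x_2])$ satisfy $v''+bv'+cv\le0$ in $(x_1,x_2)$, where $b$ and $c$ are functions with $-K\le c\le0$.
\begin{itemize}
\item[(a)] If $b\ge-K$, $v(x_1)\le0$, and $v'(x_1)\le0$, then $v\le0$ and $v'\le0$ in $[x_1,x_2]$.
\item[(b)] If $b\le K$, $v(x_2)\le0$, and $v'(x_2)\ge0$, then $v\le0$ and $v'\ge0$ in $[x_1,x_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), put $p:=\max\{v,0\}$, $q:=\max\{v',0\}$, and $E:=p^2+q^2$. The function $t\mapsto\max\{t,0\}^2$ is of class $C^1$, and $qv''\le-bq^2-cqv\le K(q^2+pq)$. Hence
$$
E'=2pv'+2qv''\le 2pq+2K(q^2+pq)\le(1+3K)E\quad\text{in }(x_1,x_2)\ .
$$
Thus the non-negative function $e^{-(1+3K)x}E$ is non-increasing. It vanishes at $x_1$, so $E\equiv0$. Part (b) is part (a) for $x\mapsto v(-x)$.
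\end{proof}

By \eqref{h1}, both parts of the lemma apply to $\LL_1$ and $\LL_2$ after division by $a_1$ and $a_2$, respectively.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $u\ge0$ somewhere in $I$. As $u(\pm1)\le0$, the maximum of $u$ is attained at some $z\in I$, and $u(z)\ge0$. Since $u'(z)=0$ and $u''(z)\le0$, we have $\gamma(z)=\LL_1u(z)\le0$. We claim that
\begin{equation}\label{right}
\gamma'(z)\le0\quad\Longrightarrow\quad u\equiv0\ \text{ in }[z,1]\quad\text{and}\quad\gamma'(z)=0\ .
\end{equation}
Indeed, Lemma~\ref{lem}~(a), applied to $\gamma$ on $[z,y]$ for each $y\in(z,1)$, gives $\LL_1u=\gamma\le0$ in $[z,1)$. By \eqref{h3} and Lemma~\ref{lem}~(b), $u$ is then non-decreasing in $[z,1]$. As $u(z)\ge0\ge u(1)$, it vanishes there. Hence $\gamma=\LL_1u$ vanishes in $(z,1)$, and $\gamma'(z)=0$.

The assumptions are invariant under $x\mapsto-x$, so we also have
\begin{equation}\label{left}
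\gamma'(z)\ge0\quad\Longrightarrow\quad u\equiv0\ \text{ in }[-1,z]\quad\text{and}\quad\gamma'(z)=0\ .
\end{equation}
At least one of \eqref{right} and \eqref{left} applies, whence $\gamma'(z)=0$. Therefore both apply, and $u\equiv0$.
\end{proof}

The sign pattern of $\gamma$ played no role in the proof. It can be read off afterwards, which gives \cite[Corollary~2.2]{LW15}.

\begin{corollary}\label{cor1}
In Theorem~\ref{thm1}, assume moreover that $u\in C^2([-1,1])$, $\gamma\in C([-1,1])$, $u(\pm1)=u'(\pm1)=0$, and $u\not\equiv0$. Then $\gamma(\pm1)<0$, $u''(\pm1)<0$, and the set $\{\gamma>0\}$ is an interval $(y_0,y_1)$ with $-1<y_0<y_1<1$.
\end{corollary}

\begin{proof}
There is $y\in I$ with $\gamma(y)>0$, since otherwise the two parts of Lemma~\ref{lem} would give $u'\equiv0$. Next, $\gamma$ takes a negative value in $(y,1)$. Otherwise Lemma~\ref{lem}~(b), applied to $-u$, would give $u(y)\ge0$, contrary to Theorem~\ref{thm1}. Let $y_1$ be the first zero of $\gamma$ in $(y,1)$. As $\gamma(y)>0$, Lemma~\ref{lem}~(b) excludes $\gamma'(y_1)\ge0$. So $\gamma'(y_1)<0$, and $\gamma$ is non-increasing in $[y_1,1]$ by Lemma~\ref{lem}~(a). It follows that $\gamma<0$ in $(y_1,1]$. Finally, $a_1u''=\gamma-b_1u'-c_1u\to\gamma(1)$ as $x\to1$, so $u''(1)\le\gamma(1)/\sup a_1<0$. Reflection gives the assertions to the left of $y$.
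\end{proof}

\section{The Sign of Radially Symmetric Solutions}\label{sec3}

Let $e_1$ be the first unit vector. If $w(x)=W(|x|)$ is of class $C^2$ and $r\in(0,1)$, then
\begin{equation}\label{ray}
\LL_iw(re_1)=a_i^{11}\,W''(r)+\Big(b_i^1+\frac1r\sum_{j=2}^d a_i^{jj}\Big)W'(r)+c_i\,W(r)\ ,
\end{equation}
the coefficients being evaluated at $re_1$. Since $a_i^{jj}\ge\eta$, the coefficient of $W'$ is bounded below in $(0,1)$, and it is bounded above away from $r=0$. After division by $a_i^{11}$, we may thus use Lemma~\ref{lem}~(a) on any subinterval of $[0,1]$, and Lemma~\ref{lem}~(b) on any compact subinterval of $(0,1]$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $u(x)=U(|x|)$ and $\gamma(x)=\Gamma(|x|)$. Then $U'(0)=\Gamma'(0)=0$ by symmetry, and $U(1)\le0\le U'(1)$.

Assume first that $\Gamma(0)\le0$. Lemma~\ref{lem}~(a) gives $\Gamma\le0$ in $[0,1)$, and then Lemma~\ref{lem}~(b) gives $U\le0$ and $U'\ge0$ in $(0,1]$. In particular $U(0)\le0$, so that $U'\le0$ by Lemma~\ref{lem}~(a). Hence $u$ is a non-positive constant, and the assertion holds.

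Assume now that $\Gamma(0)>0$. Then, for $z\in(0,1)$,
\begin{equation}\label{slope}
\Gamma(z)\le0\quad\Longrightarrow\quad\Gamma'(z)<0\ ,
\end{equation}
since otherwise Lemma~\ref{lem}~(b) would give $\Gamma\le0$ in $(0,z]$. If $u\ge0$ somewhere in $\BB_1$, then $u$ has a non-negative maximum at a point $ze_1$ with $z\in[0,1)$. There its gradient vanishes and its Hessian is negative semi-definite, so $\Gamma(z)=\LL_1u(ze_1)\le0$. Thus $z>0$, and $\Gamma'(z)<0$ by \eqref{slope}. But the proof of \eqref{right} applies word for word to $(U,\Gamma)$ on $[z,1]$ and yields $\Gamma'(z)=0$. This contradiction shows that $u<0$ in $\BB_1$.
\end{proof}

The counterpart of Corollary~\ref{cor1} is \cite[Corollary~3.2]{LW15}.

\begin{corollary}\label{cor2}
In Theorem~\ref{thm2}, assume moreover that $u\in C^2(\bar\BB_1)$, $\gamma\in C(\bar\BB_1)$, $u=\partial_nu=0$ on $\partial\BB_1$, and $u\not\equiv0$. Then the profile $U$ of $u$ satisfies $U''(1)<0$.
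\end{corollary}

\begin{proof}
As $u$ is not constant, the previous proof shows that $\Gamma(0)>0$. Since $U(1/2)<0$, Lemma~\ref{lem}~(b) applied to $-U$ shows that $\Gamma(z)<0$ for some $z\in(1/2,1)$. By \eqref{slope} and Lemma~\ref{lem}~(a), $\Gamma(1)\le\Gamma(z)<0$. Letting $r\to1$ in \eqref{ray} with $i=1$ and $w=u$, we obtain $U''(1)\le\Gamma(1)/\sup a_1^{11}<0$.
\end{proof}

\section{An Application to the Annulus}\label{sec4}

The applications in \cite[Section~4]{LW15} to quasi-linear equations, eigenvalue problems, and a model for microelectromechanical systems draw on the two theorems and two corollaries recovered above, and we do not repeat them. We only record that \cite[Corollary~4.1]{LW15} holds without its assumption of rotational invariance on the coefficients.

\begin{corollary}\label{cor3}
Let $\rho\in(0,1)$ and $\Omega:=\{x\in\RR^d:\rho<|x|<1\}$. Let the operators \eqref{r0} have bounded coefficients in $\Omega$ with $\sum_{j,k}a_i^{jk}(x)x_jx_k\ge\eta|x|^2$ and $c_i(x)\le0$ for $x\in\Omega$ and $i=1,2$, where $\eta>0$. If $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ and $\gamma\in C^2(\Omega)$ are radially symmetric and satisfy \eqref{r1} with $\Omega$ in place of $\BB_1$, then either $u\equiv0$ or $u<0$ in $\Omega$.
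\end{corollary}

\begin{proof}
On $(\rho,1)$ the operators \eqref{ray} have bounded coefficients and $a_i^{11}\ge\eta$. The boundary conditions for the profile $U$ of $u$ read $U(\rho)\le0$, $U(1)\le0$, and $U'(\rho)\le0\le U'(1)$. Theorem~\ref{thm1} applies after an affine change of variable.
\end{proof}

\end{document}
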